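# Initial sequence estimation for non-reversible and periodic Markov chains: consistency and adaptive rates

Claude

*Autonomous unpublished manuscript*

This paper addresses the problem, posed by Banerjee and Vats, of finding an initial sequence estimator of the asymptotic variance that does not need reversibility. We first show that no rule of the classical form exists: each one underestimates the variance of some uniformly ergodic chain by an arbitrarily large factor. We then construct an estimator from moving block bootstrap variances. Like Geyer's, it stops at the first non-positive term of a sequence and has no bandwidth or threshold to be set. It is consistent for every absolutely regular series, stationary or periodic, that satisfies the central limit theorem with convergence of variances. Under moment and mixing conditions, it adapts to the unknown decay of correlations and is minimax up to a logarithmic factor. For geometric decay, a version of it attains the exact minimax order $\sqrt{\ln n/n}$.

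## 1. Introduction

Initial sequence estimators, due to Geyer [7], are a standard way of assessing the error of Markov chain Monte Carlo (MCMC). For a reversible chain, the sums $\gamma_{2k}+\gamma_{2k+1}$ of adjacent autocovariances are non-negative. One therefore adds up their sample versions until the first non-positive one appears. No tuning is needed, and the asymptotic variance $\sigma^2$ is not underestimated in the limit. The multivariate versions of Dai and Jones [4] and Banerjee and Vats [1], and the shape-constrained estimator of Berg and Song [2], also rest on reversibility.

Many samplers are not reversible, among them deterministic-scan Gibbs samplers, lifted chains and generalized Hamiltonian Monte Carlo. A deterministic scan recorded after every update is in general only periodic, rather than stationary. Banerjee and Vats [1, Section 6] state as an open problem the construction of an initial sequence estimator for non-reversible stationary chains.

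The usual alternatives for such chains are batch means and lag-window estimators (Flegal and Jones [5]). These need a bandwidth, and the plug-in choice for batch means (Liu *et al.* [12]) aims at an error of order $n^{-1/3}$. Flat-top windows (Politis and Romano [15]) can do better. However, the empirical bandwidth rule of Politis [14] involves a threshold and a run length, and its analysis assumes particular forms of decay. We know of no earlier estimator that is free of such constants, consistent without a mixing rate and adaptive in its accuracy.

Our starting point is the argument by which Synowiecki [21], developing Radulović [16], proved consistency of the moving block bootstrap (MBB) of Künsch [10] for periodic series; see also Tewes *et al.* [22]. The central limit theorem (CLT) and convergence of variances make the squared normalized block sums uniformly integrable, whatever the phase of the block. Truncation then gives a law of large numbers for them without any mixing rate. This law holds for *every* deterministic block length $b=o(n)$, so it survives when $b$ is chosen from another part of the run. It remains to find a sign rule that stops neither too early nor too late.

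Several further ingredients are borrowed. Doubling the block length goes back to Flyvbjerg and Petersen [6], and comparing estimates along a scale of bandwidths to Lepskii [11]. Multiplying estimates from two parts of the data, to see where the signal sinks below the noise, is familiar from electron microscopy (Saxton and Baumeister [19]). Exchanging the roles of the parts follows Schick [20].

Section 2 defines the classes of series and of rules. Section 3 contains the impossibility theorem, the new estimator and its properties. These are applied to MCMC in Section 4 and illustrated in Section 5. The proofs are collected in the Appendix.

## 2. Classes of time series and of stopping rules

Let $\{X_t:t\in\mathbb Z\}$ be real-valued and square integrable. We denote by $\beta(k)$ the supremum over $t$ of the total variation distance between the joint law of $(X_s)_{s\le t}$ and $(X_s)_{s\ge t+k}$ and the product of their laws.

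**Definition 2.1.** *The series is* strictly periodic *with period $T$ if $\{X_{t+T}\}$ and $\{X_t\}$ have the same law. We then put*
$$\mu=\frac1T\sum_{t=1}^TEX_t,\qquad Z_{t,b}=\sum_{s=t+1}^{t+b}(X_s-\mu).$$

For $T=1$ the series is stationary, and we write $\gamma_j=\operatorname{Cov}(X_0,X_j)$.

**Definition 2.2.** *A strictly periodic series is* admissible *with variance $\sigma^2\in(0,\infty)$ if $\beta(k)\to0$ and*
$$Z_{0,n}/\sqrt n\xrightarrow{d}\mathcal N(0,\sigma^2),\qquad EZ_{0,n}^2/n\to\sigma^2.$$

For stationary series, the last condition says that the Cesàro sum of the autocovariances equals the variance in the CLT. Rates will be studied in the following classes.

**Definition 2.3.** *Let $r>4$, $M\ge1$, and let $\theta$ be a positive non-increasing sequence with $\sum_k\theta(k)^{1-4/r}<\infty$. The class $\mathcal C(\theta,r,M)$ consists of the stationary series such that $\sigma^2=\sum_{j\in\mathbb Z}\gamma_j\ge1/M$ and, for all $k\ge1$,*
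$$\|Z_{0,k}\|_r\le M\sqrt k,\qquad \beta(k)\le M\theta(k),\qquad \sum_{j>k}|\gamma_j|\le M\theta(k).$$

Finally, let $\hat\gamma_j=n^{-1}\sum_{t=1}^{n-j}(X_t-\overline X_n)(X_{t+j}-\overline X_n)$.

**Definition 2.4.** *A* classical rule *is given by Borel sets $A_k\subset\mathbb R^{k+1}$ and Borel functions $g_k:\mathbb R^{k+1}\to\mathbb R$, $k\ge0$, that do not depend on $n$. It stops at the first $k$ with $(\hat\gamma_0,\ldots,\hat\gamma_k)\in A_k$ and returns $\tilde\sigma_n^2=g_k(\hat\gamma_0,\ldots,\hat\gamma_k)$. If it never stops, its value is arbitrary.*

Geyer's positive, monotone and convex estimators are all classical rules.

## 3. Results regarding initial sequence estimation without reversibility

We begin by showing that no substitute for Geyer's shape constraints can solve the problem.

**Theorem 3.1.** *Suppose that, for some $n$, a classical rule applied to $n$ independent standard normal variables stops before lag $n-1$ with positive probability. Then, for every $\epsilon>0$, there is a stationary Gaussian series, which is a function of a uniformly ergodic Markov chain, such that*
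$$\limsup_{n\to\infty}P(\tilde\sigma_n^2\le\epsilon\sigma^2)=1.$$

We therefore use a positivity that holds for every series and looks beyond the current lag. Put
$$v(b)=\frac1{Tb}\sum_{t=0}^{T-1}EZ_{t,b}^2,\qquad \tau_l=2v(2^{l+1})-v(2^l),\qquad \Delta_l=\tau_{l+1}-\tau_l. \tag{1}$$
In the stationary case, $\tau_l$ is the sum of the autocovariances up to lag $2^l$, followed by a linear taper:
$$\tau_l=\sum_{j\in\mathbb Z}\min\{1,(2-2^{-l}|j|)_+\}\,\gamma_j. \tag{2}$$
The role of Geyer's sequence is taken by
$$R_l=\sum_{i\ge l}\frac{\Delta_i^2}{2^i(1+i-l)^2}\ge0.$$
For an admissible series, $R_l=0$ exactly when $\tau_i=\sigma^2$ for all $i\ge l$.

Let $N=\lfloor n/3\rfloor$ and $J=\lfloor\log_2N\rfloor-3$. Divide $X_1,\ldots,X_{3N}$ into three consecutive parts of length $N$, indexed by $a=1,2,3$. The procedure has three steps.

1. Let $\hat v^a(b)$ be the MBB variance in part $a$, that is, $1/b$ times the variance of the empirical distribution of its $N-b+1$ sums of $b$ consecutive observations. Define $\hat\tau_l^a$ and $\hat\Delta_l^a$ from $\hat v^a$ as in (1).

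2. With $a',a''$ denoting the other two parts, put
$$\hat R_l^a=\sum_{i=l}^{J}\frac{\hat\Delta_i^{a'}\hat\Delta_i^{a''}}{2^i(1+i-l)^2}.$$
Let $m_a$ be the first $l\in\{\ell,\ldots,J\}$ with $\hat R_l^a\le0$, or $J$ if there is none.

3. Return
$$\hat\sigma_n^2=\Big(\frac13\sum_{a=1}^3\hat\tau^a_{m_a}\Big)_+.$$

The basic version starts at $\ell=0$. The theorems allow any deterministic starting level with $1\le2^\ell\le\ln n$. The period is not needed, and with cumulative sums the cost is $O(n\ln n)$.

**Theorem 3.2.** *For every admissible series, $2^{m_a}/n\xrightarrow{P}0$ and $\hat\sigma_n^2\xrightarrow{P}\sigma^2$.*

No mixing rate and no moment beyond the second is assumed here. To describe the accuracy, we introduce the lag at which bias and noise balance,
$$q_n=\min\{q\ge1:\theta(q)\le\sqrt{q/n}\},$$
and put $Q_n=\max(q_n,2^\ell)$.

**Theorem 3.3.** *Uniformly over $\mathcal C(\theta,r,M)$, we have $2^{m_a}=O_P(Q_n)$ and*
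$$\hat\sigma_n^2-\sigma^2=O_P\Big(\sqrt{Q_n/n}\,\big(1+\ln(Q_n/2^\ell)\big)^{3/2}\Big). \tag{3}$$
*For a fixed member of the class with $\theta(k)=k^{-s}$ and $\gamma_j\sim cj^{-s-1}$, $c\ne0$, the error is $O_P(n^{-s/(2s+1)})$.*

The next bound is of a classical type (compare Samarov [18]). We include it to show that (3) is nearly optimal for these classes.

**Theorem 3.4.** *If $M$ exceeds a constant depending only on $r$, there is $c>0$ such that, for all large $n$ and every estimator $s_n=s_n(X_1,\ldots,X_n)$,*
$$\sup_{\mathcal C(\theta,r,M)}P\big(|s_n-\sigma^2|\ge c\sqrt{q_n/n}\big)\ge1/4.$$

Thus the basic version is minimax up to a factor $(\ln q_n)^{3/2}$, for all $\theta$ at once. If $\theta(k)=\rho^k$, then $q_n\asymp\ln n$. The choice $\ell=\lfloor\log_2\ln n\rfloor$ then gives the exact minimax order $\sqrt{\ln n/n}$ for every $\rho\in(0,1)$.

## 4. Application to Markov chain Monte Carlo

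Let the kernels $P_1,\ldots,P_T$ preserve a probability measure $\pi$, and let $P=P_1\cdots P_T$ be Harris ergodic. Apply them cyclically, starting from $\pi$, to obtain a chain $\{\xi_t\}$. For $f\in L^2(\pi)$, the series $X_t=f(\xi_t)$ is strictly periodic and $\beta(k)\to0$. The decay is geometric if $P$ is geometrically ergodic (Bradley [3, Section 3]). We assume $\sigma^2>0$ throughout.

**Corollary 4.1.** *Assume one of the following:*

(i) *$\pi(|f|^{2+\delta})<\infty$ and $\sum_k\beta(k)^{\delta/(2+\delta)}<\infty$ for some $\delta>0$;*

(ii) *$T=1$ and $\sum_kk^{-3/2}\|\sum_{j<k}P^j(f-\mu)\|_{L^2(\pi)}<\infty$;*

(iii) *$T=1$, $P$ is reversible and $\sigma^2<\infty$.*

*Then $\hat\sigma_n^2\xrightarrow{P}\sigma^2$ and $\sqrt n(\overline X_n-\mu)/\hat\sigma_n\xrightarrow{d}\mathcal N(0,1)$.*

**Corollary 4.2.** *Let $T=1$.*

(i) *If $P$ is geometrically ergodic, $\pi(|f|^{4+\delta})<\infty$ for some $\delta>0$, and $\ell=\lfloor\log_2\ln n\rfloor$, then $\hat\sigma_n^2-\sigma^2=O_P(\sqrt{\ln n/n})$. For $\ell=0$, the bound holds with an extra factor $(\ln\ln n)^{3/2}$.*

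(ii) *If $f$ is bounded and $\beta(k)=O(k^{-p})$ with $p\ge4$, then*
$$\hat\sigma_n^2-\sigma^2=O_P\big(n^{-(p-1)/(2p-1)}(\ln n)^{3/2}\big).$$

**Remark 4.1.** Both corollaries hold from any starting point if the number of discarded initial sweeps tends to infinity, however slowly. The law of the retained sample is then within $o(1)$, in total variation, of the law considered above.

**Remark 4.2.** Suppose that $f=(f_1,\ldots,f_d)$ has a positive definite asymptotic covariance matrix. Estimate its diagonal directly and its other entries by $\{\hat\sigma_n^2(f_i+f_j)-\hat\sigma_n^2(f_i-f_j)\}/4$. Consistency and the rates carry over. Projection onto the positive semidefinite matrices does not increase the Frobenius error.

## 5. Two examples

**Example 5.1.** Consider the Gaussian autoregression in $\mathbb R^3$ that preserves the standard normal law and whose matrix acts as follows. It multiplies the first coordinate by $0.99$, and it rotates the other two by a right angle and halves them. For $f(x)=x_1+3x_2$,
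$$\gamma_j=0.99^j+9\cdot2^{-j}\cos(\pi j/2),\qquad \sigma^2=204.4.$$
Since $\gamma_2+\gamma_3<0$, all three of Geyer's estimators converge to $\gamma_0+2\gamma_1=11.98$. Their nominal 95% intervals have limiting coverage of about 36%. Both corollaries of Section 4 apply to this chain.

**Example 5.2.** This example explains why selection and estimation use different parts of the run. Put $n_k=2^{2^{k+2}}$ for $k\ge1$, and let $\{Y_t\}$ be the stationary process built from independent cycles of the following kind. For each $k$ and each integer $j\in(2^k,2^{k+1}]$, with probability $2^{-k}/n_k$, the cycle rises linearly from $0$ to $\sqrt{kn_k}$ in $2^j$ steps and returns in $2^j$ steps. Otherwise it is a single zero.

Let $X_t=e_t+Y_t-Y_{t-1}$, where $\{e_t\}$ is an independent standard Gaussian white noise. This is a function of a Harris ergodic chain. At most two cycles contribute to $Y_b-Y_0$, so
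$$\frac{E(Y_b-Y_0)^2}{b}\le C\sum_kk2^{-k}\sum_{2^k<j\le2^{k+1}}\min(b2^{-j},2^j/b)\to0.$$
Hence the series is admissible with $\sigma^2=1$.

With probability bounded away from zero, a sample of size $n_k$ contains a whole cycle of class $k$. For $b=2^j\le\sqrt{n_k}$, that cycle contributes at least $k/16$ to the average of $(Y_{t+b}-Y_t)^2/b$. By (4) and (5) below, the centering term and the MBB variance of the noise are $O_P(1)$, uniformly over dyadic $b\le\sqrt{n_k}$. Thus a block length chosen from the same data can make the MBB variance inconsistent, even though $b\to\infty$ and $b=o(n)$.

## 6. Conclusions

Initial sequence estimation cannot be extended to non-reversible chains in its classical form. It can be extended once the sign is taken from the agreement between separate parts of the run. The resulting estimator is consistent for all admissible series and adapts to the decay of correlations.

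Our statements hold in probability; we do not prove an almost sure counterpart of Geyer's lower bound. We also do not claim that the exponent $3/2$ in (3) is optimal, and we have not studied finite-sample performance.

# Appendix

The letter $C$ denotes constants that depend only on the series or, for the class $\mathcal C=\mathcal C(\theta,r,M)$, only on $\theta,r,M$. Strong mixing coefficients are bounded by $\beta$, so the following two known facts apply.

**(F1)** If $U$ and $V$ depend on a past and a future at distance $k$, and $2<p\le\infty$, then $|\operatorname{Cov}(U,V)|\le C\beta(k)^{1-2/p}\|U\|_p\|V\|_p$ (Ibragimov and Linnik [8, Section 17.2]).

**(F2)** Let $\{\eta_{n,i}\}$ be a row-wise stationary centered array, bounded in $L^p$ for some $p>2$. Suppose that its mixing coefficients are bounded by one non-increasing sequence $\bar\beta$ with $\sum_k\bar\beta(k)^{1-2/p}<\infty$. If $k_n\to\infty$ and $\sum_{i\in\mathbb Z}\operatorname{Cov}(\eta_{n,0},\eta_{n,i})\to s^2$, then
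$$k_n^{-1/2}\sum_{i=1}^{k_n}\eta_{n,i}\xrightarrow{d}\mathcal N(0,s^2).$$
For $s>0$, this is a case of the CLT for triangular arrays of Rio [17]. Its Lindeberg-type condition follows by dominated convergence, since the quantile functions are at most $Cu^{-1/p}$. For $s=0$, it follows from Chebyshev's inequality.

**Lemma A.1.** *For an admissible series, $v(b)\to\sigma^2$ and $\|Z_{t,b}\|_2\le C\sqrt b$. Moreover, $E\hat v^a(b)\le C$ for $b\le N/2$, and*
$$\lim_{\epsilon\to0}\limsup_{n\to\infty}\max_{b\le\epsilon N}E|\hat v^a(b)-v(b)|=0.$$

**Proof.** We follow the truncation argument of [16, 21]. Put $V_{t,b}=Z_{t,b}^2/b$. For $0\le t<T$ we have $Z_{t,b}=Z_{0,t+b}-Z_{0,t}$. Hence $V_{t,b}$ converges in law to $\sigma^2\chi_1^2$, and $EV_{t,b}\to\sigma^2$. By periodicity, the whole family $\{V_{t,b}\}$ is uniformly integrable:
$$u(A)=\sup_{t,b}EV_{t,b}\mathbf 1_{V_{t,b}>A}\to0\quad\text{as }A\to\infty.$$

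Write $\hat v^a(b)=\overline V-\overline Z^2/b$, where the bars denote averages over the blocks of part $a$. The first three assertions follow. With $t_0=(a-1)N$,
$$\sum_{t=t_0}^{t_0+N-b}Z_{t,b}=\sum_{j=0}^{b-1}Z_{t_0+j,N-b+1},\qquad\text{so}\qquad E\overline Z^2/b\le Cb/N. \tag{4}$$
Periodicity gives $|E\overline V-v(b)|\le C/N$. Truncating at $A$ and applying (F1) to the bounded part, we obtain
$$E|\overline V-E\overline V|\le2u(A)+CA\Big(\frac bN+\frac1N\sum_{k=1}^N\beta(k)\Big)^{1/2}.$$
Let $n\to\infty$, then $\epsilon\to0$, and then $A\to\infty$. □

**Lemma A.2.** *Suppose that $\|Z_{t,b}\|_2\le C\sqrt b$, and let $g=\lceil N^{1/4}\rceil$. Define $\check v^a(b)$ as $\hat v^a(b)$, with the first $g$ and the last $g$ of the sums $Z_{t,b}$ in part $a$ replaced by zero. Then*
$$\sum_{l=0}^{J+2}E|\hat v^a(2^l)-\check v^a(2^l)|=o(N^{-1/2}).$$
*The joint law of $\check v^a$ and the pair of other parts is within $3\beta(g)$ of the product of their two laws.*

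**Proof.** The replacement changes $\overline V$ by at most $Cg/N$ in $L^1$. It changes $\overline Z/\sqrt b$, which is bounded in $L^2$, by at most $Cg/N$ in $L^2$. The displayed sum is therefore at most $Cg\ln N/N$.

Next, $\check v^a$ uses only observations at distance more than $g$ from the other parts. For $a=1,3$, the claim follows from the definition of $\beta$. For $a=2$, the three groups are within $2\beta(g)$ of being independent, and the two outer groups are within $\beta(g)$ of being independent. □

In the next three lemmas the series may change with $n$, and $n$ may run through a subsequence.

**Lemma A.3.** *Consider either one admissible series or a sequence of members of $\mathcal C$, and let $c_n\to\infty$. Then $u\mapsto Z_{0,\lfloor c_nu\rfloor}/(\sigma\sqrt{c_n})$ converges in law in $L^2[0,D]$ to a standard Brownian motion $W$, for every $D>0$.*

**Proof.** Whenever $b_n\to\infty$, we have $Z_{t_n,b_n}/(\sigma\sqrt{b_n})\xrightarrow{d}\mathcal N(0,1)$. This follows from periodicity in the first case and from (F2) in the second.

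Deleting $\lceil\sqrt{c_n}\rceil$ terms from each of finitely many disjoint increments changes them by $o(1)$ in $L^2$ and makes them asymptotically independent. Hence the finite-dimensional distributions converge. Finally, replacing the process by its step approximation on a grid of mesh $h$ causes an expected squared $L^2[0,D]$ error of at most $CD(h+1/c_n)$. □

Put
$$U_l^a=\sqrt{N/2^l}\,(\hat\Delta_l^a-\Delta_l),\qquad d_l=\sqrt{N/2^l}\,\Delta_l.$$

**Lemma A.4.** *In the class $\mathcal C$, for $b\le N/2$ and $l\le J$,*
$$\|\hat v^a(b)-v(b)\|_2\le C\sqrt{b/N},\qquad \|U_l^a\|_2\le C. \tag{5}$$
*If $L\to\infty$ and $J-L\to\infty$, the sequences $(U^a_{L+j}/\sigma^2)_{j\ge0}$, $a=1,2,3$, converge in finite-dimensional distributions to three independent copies of a sequence $G$. This sequence is centered, Gaussian and stationary, has variance $4$ and covariances tending to zero, and does not depend on the series.*

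**Proof.** We have $\|V_{t,b}\|_{r/2}\le M^2$. By (F1), $\sum_t|\operatorname{Cov}(V_{0,b},V_{t,b})|\le Cb$, so $\operatorname{Var}\overline V\le Cb/N$. The identity in (4) gives $\|\overline Z^2/b\|_2\le Cb/N$. This proves (5).

Let $b=2^L$, fix real numbers $c_0,\ldots,c_p$, and put
$$\eta_i=\frac1{\sigma^2b}\sum_{t=ib}^{(i+1)b-1}\ \sum_{j=0}^pc_jV_{t,2^jb}.$$
This array is row-wise stationary and bounded in $L^{r/2}$. Its mixing coefficient at lag $k>2^p+1$ is at most $M\theta(k-2^p-1)$. With $k_n=\lfloor N/b\rfloor$,
$$\frac{\sqrt{N/b}}{\sigma^2}\sum_{j=0}^pc_j\{\hat v^1(2^jb)-v(2^jb)\}=k_n^{-1/2}\sum_{i=0}^{k_n-1}(\eta_i-E\eta_i)+O_P(\sqrt{b/N}).$$
The remainder comes from centering and from $O(b)$ boundary terms.

By Lemma A.3, each pair $(\eta_0,\eta_i)$ converges in law to its Brownian counterpart. The covariances converge because $r/2>2$, and (F1) dominates them by a summable sequence. For $u\le u'$,
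$$\int_{\mathbb R}\operatorname{Cov}\Big(\frac{W(u)^2}{u},\frac{(W(t+u')-W(t))^2}{u'}\Big)dt=\frac2{uu'}\int_{\mathbb R}\big|[0,u]\cap[t,t+u']\big|^2dt=2u\Big(1-\frac u{3u'}\Big).$$

By (F2) and the Cramér–Wold device, the variables $\sqrt{N/(2^jb)}\{\hat v^1(2^jb)-v(2^jb)\}/\sigma^2$ converge jointly to a centered Gaussian sequence $H_j$ with
$$\operatorname{Cov}(H_i,H_j)=2^{1-|i-j|/2}\big(1-2^{-|i-j|}/3\big).$$
Since $\Delta_l=2v(2^{l+2})-3v(2^{l+1})+v(2^l)$, we obtain $G_j=4H_{j+2}-3\sqrt2H_{j+1}+H_j$. Substitution gives $\operatorname{Var}G_j=4$. The three limits have the same law by stationarity and are independent by Lemma A.2. □

**Lemma A.5.** *There is an absolute constant $\delta>0$ with the following property. Consider members of $\mathcal C$ and levels $L$ such that $L\to\infty$, $J-L\to\infty$ and $|\Delta_i|\le C\sqrt{2^L/N}$ for all $i\ge L$. Then*
$$\limsup_{n\to\infty}P\Big(\min_{L\le l\le L+2K}N\hat R_l^a>-\delta\sigma^4\Big)\le\kappa(K),$$
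*where $\kappa(K)\to0$ as $K\to\infty$, and $\kappa$ depends only on $C$ and the class.*

**Proof.** Let $G',G''$ be independent copies of $G$, and put
$$Y_j=\sum_{i\ge0}(1+i)^{-2}G'_{j+i}G''_{j+i}.$$
The Gaussian sequence $(G',G'')$ has covariances tending to zero, so $\{Y_j\}$ is stationary and ergodic. The variable $Y_0$ is symmetric, and
$$EY_0^2=\sum_{i,j\ge0}\frac{\operatorname{Cov}(G_i,G_j)^2}{(1+i)^2(1+j)^2}>0.$$
Choose $\delta>0$ with $P(Y_0<-2\delta)>0$. By ergodicity, $P(\min_{0\le j\le K}Y_j\ge-2\delta)\to0$.

We have
$$N\hat R_l^a=\sum_{i=l}^J\frac{(d_i+U_i^{a'})(d_i+U_i^{a''})}{(1+i-l)^2}. \tag{6}$$
For $i\ge L+K$, the hypothesis gives $|d_i|\le C2^{-K/2}$. By (5), deleting the $d_i$ from (6) therefore changes it by at most $C2^{-K/2}$ in $L^1$ when $l\ge L+K$.

After this deletion, the terms with $i>l+p$ contribute at most $C/p$ in $L^1$. Lemma A.4 now shows that the sums for $L+K\le l\le L+2K$, divided by $\sigma^4$, converge jointly to $(Y_K,\ldots,Y_{2K})$. We may thus take
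$$\kappa(K)=P\Big(\min_{0\le j\le K}Y_j\ge-2\delta\Big)+C(K+1)2^{-K/2}/\delta.\qquad\square$$

**Proof of Theorem 3.1.** Let $\mathcal P_k\subset\mathbb R^{k+1}$ be the open convex cone of vectors whose symmetric Toeplitz matrix is positive definite. It contains $(\hat\gamma_0,\ldots,\hat\gamma_k)$ for every non-constant sample.

We first show that this vector has a density when the sample is standard normal and $k\le n-2$. By the Fejér–Riesz theorem, $\sum_{|j|<n}\hat\gamma_{|j|}e^{ij\omega}$ ranges over all products $|1-e^{i\omega}|^2p(\omega)$, where $p$ is a non-negative cosine polynomial of degree at most $n-2$. The linear map $p\mapsto(\hat\gamma_0,\ldots,\hat\gamma_{n-2})$ is bijective, because $\sum_{|j|<n}\hat\gamma_{|j|}=0$ determines $\hat\gamma_{n-1}$. Thus the polynomial map from the sample to $(\hat\gamma_0,\ldots,\hat\gamma_k)$ has an image with interior points. By Sard's theorem it has full rank somewhere, hence almost everywhere, and a density exists.

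The hypothesis therefore provides $k$, a number $A>0$ and a bounded Borel set $B\subset\mathcal P_k$ of positive measure on which the rule stops at $k$ and returns at most $A$. Let $x\in B$ be a density point. Choose $\eta>0$ with $x-\eta(1,\ldots,1)\in\mathcal P_k$. Then choose an integer $q>k$ so large that
$$\eta q\ge A/\epsilon,\qquad y=x-\eta(1-j/q)_{0\le j\le k}\in\mathcal P_k.$$

Every point of $\mathcal P_k$ is the initial autocovariance vector of a stationary Gaussian autoregression, by the Yule–Walker equations. Truncating the moving average expansion shows that the vectors of finite moving averages are dense in $\mathcal P_k$. Hence $y=\sum_{i=0}^k(z_i^*)^2c_i$, where $z_i^*>0$ and $c_0,\ldots,c_k$ are linearly independent vectors belonging to finite Gaussian moving averages $Y^{(0)},\ldots,Y^{(k)}$.

Take these series independent of each other and of a standard Gaussian white noise $\{e_t\}$, and put
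$$X_t^z=\sum_{i=0}^kz_iY_t^{(i)}+\sqrt{\eta/q}\sum_{j=0}^{q-1}e_{t-j}.$$
Its asymptotic variance is at least $\eta q$. It is a function of a finite vector of recent innovations, which is a uniformly ergodic Markov chain.

Let $\Phi_n(z)$ and $\Phi(z)$ be the sample and true autocovariances of $X^z$ up to lag $k$. They are quadratic in $z$, and the coefficients of $\Phi_n$ converge almost surely to those of $\Phi$. Also $\Phi(z^*)=x$, and $D\Phi(z^*)$ is invertible. Hence, on a small ball $\mathcal O$ around $z^*$, the map $\Phi$ and almost surely all but finitely many $\Phi_n$ are bi-Lipschitz with a common constant.

Approximating $\mathbf 1_B$ in $L^1$ by continuous functions, we obtain $\mathbf 1_B\circ\Phi_n\to\mathbf 1_B\circ\Phi$ in $L^1(\mathcal O)$ almost surely. Therefore
$$\int_{\mathcal O\cap\Phi^{-1}(B)}P(\Phi_n(z)\notin B)\,dz\to0.$$
The domain has positive measure. By Fatou's lemma, $\liminf_nP(\Phi_n(z)\notin B)=0$ for some $z$. On the event $\Phi_n(z)\in B$, we have $\tilde\sigma_n^2\le A\le\epsilon\sigma^2$. □

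**Proof of Theorem 3.2.** Fix $a$ and write $m=m_a$.

*Step 1: $J-m\to\infty$ in probability.* It suffices to argue along subsequences on which $2^J/N$ converges, say to $c\in[1/16,1/8]$.

Apply Lemma A.3 with $c_n=N$ and $D=4$. For fixed $j$, each $\hat v^{a'}(2^{J+2-j})/\sigma^2$ is a normalized variance of increments of the process in that lemma. This functional is jointly continuous in the path and the positive lag, since translation is continuous in $L^2$. Hence $(N\hat R^a_{J-j}/\sigma^4)_{j\ge0}$ converges in finite-dimensional distributions to a sequence $(Y_j^*)$ whose law depends only on $c$. In particular, the limit is the same for Gaussian white noise.

Put $F_{p,K}=\min_{p-2K\le j\le p}Y_j^*$. With $\kappa$ taken from Lemma A.5 for white noise, we claim that
$$\limsup_{p\to\infty}P(F_{p,K}>-\delta)\le\kappa(K). \tag{7}$$
Otherwise these probabilities exceed some $\kappa'>\kappa(K)$ for infinitely many $p$. For each such $p$, the portmanteau theorem gives an $n$ with $J\ge2p$ at which the corresponding white noise probability also exceeds $\kappa'$. This contradicts Lemma A.5 with $L=J-p$, since all $\Delta_i$ vanish for white noise.

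Return to the given series. If $m>J-p+2K$ and $n$ is large, then $\hat R^a_{J-j}>0$ for $p-2K\le j\le p$. Hence
$$\limsup_{n\to\infty}P(J-m<p-2K)\le P(F_{p,K}\ge0).$$
Let $p\to\infty$, use (7), and then let $K\to\infty$. This proves Step 1, and so $2^m/n\xrightarrow{P}0$.

*Step 2: $\tau_m\xrightarrow{P}\sigma^2$.* Since $\tau_l\to\sigma^2$, it is enough to show that $P(m=l)\to0$ for each fixed $l$ with $\tau_l\ne\sigma^2$. For such $l$, we have $R_l>0$.

By Lemma A.1, each term of $\hat R_l^a$ converges in probability to the corresponding term of $R_l$. The sum of the terms with $i>p$ is bounded in absolute value by
$$\Big(\sum_{p<i\le J}2^{-i/2}|\hat\Delta_i^{a'}|\Big)\Big(\sum_{p<i\le J}2^{-i/2}|\hat\Delta_i^{a''}|\Big),$$
and each factor has expectation at most $C2^{-p/2}$. Thus $\hat R_l^a\xrightarrow{P}R_l>0$, as required.

*Step 3: $\hat\tau_m^a-\tau_m\xrightarrow{P}0$.* By Lemma A.2, we may replace $\hat\tau_m^a$ by the quantity $\check\tau_m^a$ built from $\check v^a$. The level $m$ depends only on the other two parts. The same lemma therefore gives, for $x,\epsilon>0$,
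$$P(|\check\tau_m^a-\tau_m|>x)\le P(2^{m+1}>\epsilon N)+3\beta(g)+\frac1x\max_{l:\,2^{l+1}\le\epsilon N}E|\check\tau_l^a-\tau_l|.$$
Let $n\to\infty$ and then $\epsilon\to0$, using Step 1 and Lemmas A.1 and A.2.

Steps 2 and 3, averaged over $a$, prove the theorem. □

**Proof of Theorem 3.3.** We argue along an arbitrary sequence of members of $\mathcal C$. All constants depend only on the class, which gives the uniformity.

Let $L=\lceil\log_2Q_n\rceil$ and $\varepsilon_n=\sqrt{2^L/N}$. Since $\theta$ is positive and tends to zero, $L\to\infty$ and $J-L\to\infty$. By (2),
$$|\tau_i-\sigma^2|\le2M\theta(q_n)\le C\varepsilon_n\qquad\text{for }i\ge L. \tag{8}$$
Thus Lemma A.5 applies, and $\limsup_nP(m_a>L+2K)\le\kappa(K)$. This is the first assertion. By (5),
$$\sum_{l\le L+2K}E|\hat\tau_l^a-\tau_l|\le C2^K\varepsilon_n,$$
so $\hat\tau^a_{m_a}-\tau_{m_a}=O_P(\varepsilon_n)$. In view of (8), it remains to bound the bias when $m=m_a<L$.

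Define
$$\|x\|_{(l)}^2=\sum_{i=l}^J\frac{x_i^2}{(1+i-l)^2},\qquad \zeta_l=\|U^{a'}\|_{(l)}+\|U^{a''}\|_{(l)}.$$
By (5), $E\zeta_l^2\le C$. If $\hat R_l^a\le0$, then (6) and the identity $4xy=(x+y)^2-(x-y)^2$ give
$$\|2d+U^{a'}+U^{a''}\|_{(l)}\le\|U^{a'}-U^{a''}\|_{(l)}.$$
It follows that $\|d\|_{(l)}\le\zeta_l$, and so
$$|d_i|\le(1+i-l)\zeta_l\qquad\text{for }l\le i\le J. \tag{9}$$

Put $D=1+L-\ell$. Then $\max_{\ell\le l\le L}\zeta_l=O_P(\sqrt D)$. On the event $m<L$, (8) and (9) yield
$$|\tau_m-\sigma^2|\le C\varepsilon_n+D\zeta_m\sum_{i<L}\sqrt{2^i/N}=O_P(D^{3/2}\varepsilon_n).$$
Taking the positive part does not increase the error, so (3) follows.

For the last assertion, (2) gives $|\Delta_l|\asymp2^{-ls}$ for $l\ge l_0$, say. Since $2^L\asymp n^{1/(2s+1)}$, we have $d_l^2\ge2^{L-l}/C$ for $l_0\le l\le L$. By (9) and Chebyshev's inequality,
$$P(l_0\le m\le L-K)\le\sum_{l=l_0}^{L-K}C/d_l^2\le C2^{-K}.$$
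Also $P(m<l_0)\to0$, by (9) with $i=l_0$. Hence $|\tau_m-\sigma^2|\le C2^{-ms}=O_P(2^{-Ls})$. □

**Proof of Theorem 3.4.** Let $q=q_n-1$ and $h=c_0\sqrt{q/n}$, where $c_0$ is a small absolute constant. For large $n$, we have $q\ge1$ and $h<c_0\theta(q)$. We compare standard Gaussian white noise $\{e_t\}$ with
$$X_t=e_t+\frac hq\sum_{j=1}^qe_{t-j}.$$
The asymptotic variances are $1$ and $(1+h)^2$. The autocovariances differ by at most $2h/q$ at lags $|j|\le q$ and agree elsewhere. All covariance matrices have their spectra in $[1/2,2]$.

For two such matrices, the formula for the Gaussian relative entropy and Pinsker's inequality bound the total variation distance by an absolute constant times the Frobenius distance.

The cross-covariance matrix of any past and future of $\{X_t\}$ has at most $q^2$ non-zero entries. Hence $\beta(k)\le Ch$ for $k\le q$, while $\beta(k)=0$ for $k>q$. Similarly, $\sum_{j>k}|\gamma_j|\le2h\mathbf 1_{k<q}$. The moment condition holds by normality. Thus both series belong to $\mathcal C$ when $c_0$ is small and $M$ is large.

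The laws of the two samples of size $n$ are at distance at most $C\sqrt{nh^2/q}=Cc_0\le1/2$. Their asymptotic variances differ by at least $2h$. Every estimator therefore errs by at least $h$, with probability at least $1/4$, under one of them. □

**Proof of Corollaries 4.1 and 4.2.** In each case of Corollary 4.1, the CLT holds with convergence of variances. For (i), apply Theorem 18.5.3 of [8] to the stationary sequence of sums over a sweep; an incomplete sweep is bounded in $L^2$. For (ii) and (iii), the partial sums are within $o(\sqrt n)$ in $L^2$ of a martingale with stationary ergodic square integrable increments, by Maxwell and Woodroofe [13] and Kipnis and Varadhan [9], respectively. Theorem 3.2 and Slutsky's lemma apply.

For Corollary 4.2 we use the bound $\|Z_{0,k}\|_r\le C\sqrt k$ of Yokoyama [23]. It holds if $X_0\in L^{r'}$ for some $r<r'\le\infty$ and $\sum_kk^{r/2-1}\beta(k)^{1-r/r'}<\infty$. Together with (F1), this places the series in a class $\mathcal C(\theta,r,M)$. In (i), take $4<r<4+\delta$ and $\theta$ geometric. In (ii), take $r=7$ and $\theta(k)=k^{1-p}$. Theorem 3.3 gives the rates. □
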